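\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Prefixes of $c_2$-invariants in $\phi^4$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $c_2$-invariant of a primitive graph in $\phi^4$ theory can be prescribed arbitrarily at any finite set of primes. Every finite sequence of residues is therefore the initial segment of such an invariant, as Yeats predicted on the basis of computer experiments. The proof determines, in every characteristic, the image and kernel of the operation which adds one vertex to a graph along a certain cut. Long chains of vertices then act as explicit projectors, and from these we build graphs whose $c_2$-invariant is a linear function of their length.
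\end{abstract}

\maketitle

\section{Introduction}

For a connected graph $G$ with $N_G$ edges and $h_G$ independent cycles, write
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e\ ,$$
where $T$ ranges over spanning trees. If $G$ has at least three vertices, the number $[\Psi_G]_p$ of zeros of $\Psi_G$ in $\FF_p^{N_G}$ is divisible by $p^2$ for every prime $p$. The \emph{$c_2$-invariant} \cite{SFq,K3} is the sequence of residues
\begin{equation}
c_2(G)_p=[\Psi_G]_p/p^2\ \in\ \FF_p\ .
\end{equation}
The graph $G$ is \emph{primitive} if $N_G=2h_G$ and every non-empty proper subgraph has more than twice as many edges as independent cycles. It is \emph{in $\phi^4$ theory} if its degrees are at most four. These graphs have the form $\Gamma\backslash v$ with $\Gamma$ four-regular. Their $c_2$-invariants are the main source of information about the Feynman periods which cannot be computed.

The sequences that occur appear to be very special. The surveys \cite{BSmod,HSSY,Sgeo} find only a handful of Legendre symbols, a short list of modular forms, and no elliptic curves. Their initial segments $(c_2(G)_2,c_2(G)_3,\ldots,c_2(G)_p)$, called \emph{prefixes}, behave in the opposite way. Schnetz \cite{Snum} records the following observation, made by Yeats in 2017:

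\medskip
\emph{`we seem to see any finite sequence of prime remainders in the $c_2$ of $\phi^4$ graphs.'}
\medskip

The question whether all prefixes occur is studied in \cite{Yprefix}, and prefixes at eleven loops are examined in \cite{HSSY}. The evidence in \cite{Yprefix} rests on the method of Yeats \cite{Ycirc} and Chorney and Yeats \cite{CY}. For a fixed prime, it computes $c_2$ along a recursively built family of graphs by means of a finite transfer matrix. These matrices grow quickly with $p$, and have been handled only for the first few primes. For the hourglass chains of Schnetz and Yeats \cite{SY} there is a formula valid for all primes, but it does not depend on the length of the chain. The universality theorem of Belkale and Brosnan \cite{BB} does not apply, since it inverts $p$, takes linear combinations of graphs, and allows vertices of any degree.

In this paper we answer the question affirmatively.

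\begin{theorem}\label{main}
Let $S$ be a finite set of primes, and choose $a_p\in\FF_p$ for each $p\in S$. There are infinitely many primitive graphs $G$ in $\phi^4$ theory such that
$$c_2(G)_p=a_p\quad\hbox{ for all } p\in S\ .$$
\end{theorem}

In other words, the $c_2$-invariants of $\phi^4$ theory are dense in $\prod_p\FF_p$. The graphs can even be taken to be prime ancestors in the sense of \cite{BSmod} (corollary \ref{ancestors}).

\begin{corollary}
Fix a bound $P$. There is a primitive graph in $\phi^4$ theory whose $c_2$-invariant vanishes at all primes $p\le P$ but not identically. For every elliptic curve over $\mathbb Q$, there is one whose $c_2$-invariant equals minus the trace of Frobenius at all $p\le P$.
\end{corollary}

Thus no fixed set of primes can certify that a $c_2$-invariant is zero. Likewise, the conjectured absence of curves from $\phi^4$ theory (\cite{BSmod}, conjecture 26) cannot be explained by a congruence at finitely many primes.

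\subsection{Transfer operators and projectors}
We cut a four-regular graph along three vertices and two edges. Modulo $p$, one side of the cut is described by an element of a vector space $V$ of truncated polynomials in four variables. Adding a vertex next to the $a$-th vertex of the cut acts by a linear operator $T_a$ on $V$, for $a=1,2,3$.

We do not know the eigenvalues of products of the $T_a$, and we do not need them. We show in \S\ref{transfer} that the image and kernel of $T_a$ are given by orders of vanishing along a plane, and that the image of $T_a$ is complementary to the kernel of $T_b$ when $a\ne b$. A sufficiently divisible power of $T_aT_b$ is therefore an explicit projector, which truncates a Taylor series. One exponent serves for all the primes in $S$.

\subsection{Linear families}
In \S\ref{families} we find a product of these projectors which has a Jordan block of size two. This leads to the following formula, in which $(2/p)$ is the Legendre symbol.

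\begin{theorem}\label{linear}
Let $S$ be a finite set of primes containing $2$. There are an integer $n_S$ and primitive graphs $G_0,G_1,\ldots$ in $\phi^4$ theory, where $G_t$ has $7+2n_S(12t+1)$ loops, such that $c_2(G_t)_2=1$ and
$$c_2(G_t)_p=t\,\big(2-(2/p)\big)\quad\hbox{ for all odd } p\in S\ .$$
\end{theorem}

The slope is $1$ or $3$. So, as $t$ varies, the values at the primes $p\geq5$ of $S$ are jointly equidistributed. The primes $2$ and $3$ are adjusted by inserting subgraphs which multiply $c_2$ by a known scalar.

Our graphs depend on $S$ and are very large, so there is no conflict with the sparsity of the infinite sequences. We make no claim about the distribution of prefixes among all graphs, or within the circulant families of \cite{Yprefix}.

\section{Preliminaries}

Fix a prime $p$ and put $r=p-1$. We work over an algebraic closure $K$ of $\FF_p$. Since $(-1)^r=1$ in $K$, signs inside $r$-th powers will be ignored. The case $p=2$ is included unless we say otherwise.

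\subsection{Top coefficients}
For a polynomial $F$ in $t=(t_1,\ldots,t_n)$, and possibly other variables, let $\int_tF$ denote the coefficient of $(t_1\cdots t_n)^r$. We call $(t_1^p,\ldots,t_n^p)$ the \emph{Frobenius ideal}. It is annihilated by $\int_t$. The following identities are of a well-known type (compare \cite{Glynn}).

\begin{lemma}\label{top}
(i) For any $n\times n$ matrix $g$, one has $\prod_i(gt)_i^r\equiv\det(g)^r\prod_it_i^r$ modulo the Frobenius ideal, and $\int_tF(gt)=\det(g)^r\int_tF(t)$.

(ii) If $Q$ is a binary form of degree $r$, then $\int_{\sigma,\tau}(\alpha\sigma+\beta\tau)^rQ(\sigma,\tau)=Q(\beta,-\alpha)$.

(iii) If $X$ is a $2\times2$ matrix of variables and $v,w$ are column vectors, then
$$\int_X\det(X)^rF(X)=\int_{v,w}F(vw^T)\ .$$
\end{lemma}

\begin{proof}
Modulo the Frobenius ideal, the forms of degree $nr$ are a one-dimensional representation of $GL_n$. On diagonal matrices its character is $\det^r$, which gives (i). Part (ii) follows from
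\begin{equation}\label{geom}
(u-v)^r=\sum_{i=0}^ru^iv^{r-i}\ .
\end{equation}
By \eqref{geom} again, both sides of (iii) are the sum over $i$ of the coefficients of $(X_{11}X_{22})^i(X_{12}X_{21})^{r-i}$ in $F$.
\end{proof}

If $D$ has no constant term, then $D^p$ lies in the Frobenius ideal. So in the presence of a factor $D^r$, the other factors under $\int$ may be reduced modulo $D$. In particular, the $r$-th power of a coordinate acts as a delta function.

\subsection{Lines and amplitudes}
As in twistor theory, we regard a point of four-dimensional space as a line in $\PP^3$. We represent a line by a $2\times4$ matrix $x=(P|Q)$ whose rows are its equations. For two lines, let $(xy)=(yx)$ be the determinant of the $4\times4$ matrix formed by $x$ and $y$. If $x=(X|1)$ and $y=(Y|1)$, then $(xy)=\det(X-Y)$.

Let $R_d$ be the space of polynomials in $x$ such that $F(gx)=\det(g)^dF(x)$ for $g\in GL_2$. These are the sections of $\cO(d)$ on the Grassmannian of lines. For $F\in R_{4r}$ put
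$$\oint_xF=\int_XF(X|1)\ .$$

\begin{lemma}\label{invariance}
The functional $\oint_x$ is invariant under $SL_4$. For any line $y$, it annihilates the multiples of $(xy)^p$.
\end{lemma}

\begin{proof}
The canonical bundle of the Grassmannian is $\omega=\cO(-4)$, so $R_{4r}=H^0(\omega^{1-p})$. On a smooth projective variety, a section of $\omega^{1-p}$ is canonically a map $\mathrm{Frob}_*\cO\to\cO$. Its value at $1$ is a constant, whose $p$-th power is the coefficient of $(t_1\cdots t_n)^r$ when the section is written in any local coordinates (\cite{BK}, \S1.3). This proves the invariance. For the second claim we may now take $y=(0|1)$, and then $(xy)^p=\det(X)^p$.
\end{proof}

\begin{definition}
Let $\gamma$ be a graph without self-loops, some of whose vertices of degree four are declared \emph{internal}. The others are \emph{external}. Attach a line to each vertex, denoted by the same letter. The \emph{amplitude} $\cA_\gamma$ is obtained from $\prod_{\text{edges } uw}(uw)^r$ by applying $\oint$ at every internal vertex.
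\end{definition}

The amplitude is $SL_4$-invariant, and lies in $R_{dr}$ as a function of an external vertex of degree $d$. Any three pairwise skew lines can be moved to the lines
$$o_1=(1|1)\ ,\qquad o_2=(1|0)\ ,\qquad o_3=(0|1)\ .$$
An identity between invariants of the same multidegree may therefore be checked after setting up to three of the lines equal to these.

For four lines, write
$$A_1=(x_1x_4)(x_2x_3)\ ,\quad A_2=(x_2x_4)(x_1x_3)\ ,\quad A_3=(x_3x_4)(x_1x_2)\ .$$
If $x_a=o_a$ for $a\le3$, and $x_4=(Y|1)$ with $Y=\diag(z,\bar z)$, then
\begin{equation}\label{slice}
(A_1,A_2,A_3)=\big((z-1)(\bar z-1),\,1,\,z\bar z\big)\ .
\end{equation}

\begin{lemma}\label{box}
Every invariant in $R_d^{\otimes4}$ is a unique form of degree $d$ in $A_1,A_2,A_3$, and is determined by its restriction to \eqref{slice}. The amplitude $\Lambda=\oint_x\prod_{i=1}^4(xx_i)^r$ of a single internal vertex restricts to $(z-\bar z)^r$.
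\end{lemma}

\begin{proof}
At $(o_1,o_2,o_3,(Y|1))$ an invariant is a conjugation-invariant polynomial in $Y$. On diagonal matrices it is symmetric, of degree at most $d$ in each of $z,\bar z$. Hence it is a polynomial of degree at most $d$ in $z+\bar z$ and $z\bar z$, which proves the first claim.

We have $\Lambda=\int_X\det(X)^r\det(X-1)^r\det(X-Y)^r$. Modulo $\det X$, the last two determinants are $1-X_{11}-X_{22}$ and $z\bar z-\bar zX_{11}-zX_{22}$. The first factor must then supply $(X_{12}X_{21})^r$, and lemma \ref{top} (i) gives $(z-\bar z)^r$.
\end{proof}

Thus $\Lambda=A_1+A_2+A_3$ if $p=2$, and otherwise
\begin{equation}\label{kallen}
\Lambda=(A_1^2+A_2^2+A_3^2-2A_1A_2-2A_1A_3-2A_2A_3)^{r/2}\ .
\end{equation}
In both cases $\Lambda$ is symmetric and
\begin{equation}\label{degenerate}
\Lambda(A_1,A_2,0)=(A_1-A_2)^r\ .
\end{equation}

\subsection{The $c_2$-invariant as a coefficient}
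We use two known results. Let $G$ be connected, with $N_G=2h_G\geq6$.
\begin{enumerate}
\item Suppose that $G$ has a three-valent vertex $v$ with distinct neighbours $x_1,x_2,x_3$. Let $\Phi=\sum_F\prod_{e\notin F}\alpha_e$, summed over the spanning forests of $G\backslash v$ with two trees, one containing $x_1,x_2$ and the other $x_3$. Then
\begin{equation}\label{threevalent}
c_2(G)_p=-[\Psi_{G\backslash v}\,\Phi]_p \mod p\ .
\end{equation}
This is the third stage of denominator reduction (\cite{K3}, corollary 28 and theorem 29), written with the spanning forest polynomials of \cite{BY}.
\item If $G$ is in $\phi^4$ theory and is not primitive, then $c_2(G)_p=0$ for all $p$ (\cite{BSY}; see also \cite{BSmod}, \S3.2).
\end{enumerate}

Expressions for $c_2$ as a coefficient are used in \cite{Ycirc,PY}, and position-space versions of $c_2$ are studied in \cite{SFq,Doryn}. We need the following form.

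\begin{proposition}\label{c2}
Let $\Gamma$ be a four-regular graph without self-loops, and let $v$ be a vertex with distinct neighbours $x_1,\ldots,x_4$. Suppose that $G=\Gamma\backslash x_4$ is connected. Regard the $x_i$ as the external vertices of $\Gamma\backslash v$. Then
$$c_2(G)_p=-\int_{A_1,A_2,A_3}\cA_{\Gamma\backslash v}\ .$$
\end{proposition}

\begin{proof}
If $\Gamma$ has $n$ vertices, then $G\backslash v$ has $m=2n-7$ edges, and $\Psi_{G\backslash v}\Phi$ is homogeneous of degree $m$. We count its zeros by summing $1-(\Psi_{G\backslash v}\Phi)^r$ over $\FF_p^m$, as in the proof of the Chevalley--Warning theorem. Since $m$ is odd, \eqref{threevalent} gives $c_2(G)_p=-\int_\alpha(\Psi_{G\backslash v}\Phi)^r$.

This coefficient is unchanged if each monomial of the two factors is replaced by its complementary square-free monomial. Let $L$ be the Laplacian of $G\backslash v$ with edge weights $\alpha_e$. Let $L_0$ be obtained by removing row and column $x_3$, and $L_1$ by further removing row $x_1$ and column $x_2$. The all-minors matrix-tree theorem \cite{Chaiken} gives
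$$c_2(G)_p=-\int_\alpha(\det L_0\det L_1)^r\ .$$

Give each vertex $u$ of $G\backslash v$ the matrix $X_u=\left(\begin{smallmatrix}a_u&-a'_u\\ b'_u&b_u\end{smallmatrix}\right)$, subject to $X_{x_3}=0$ and $a'_{x_1}=b'_{x_2}=0$. For an edge $e=uw$ let $q_e=\det(X_u-X_w)$. Then
$$\sum_e\alpha_eq_e=a^TL_0b+a'^TL_1b'\ .$$
There are $m$ variables $a,a'$. Take the exponential of both sides over $\mathbb Q$, extract the coefficient of the product of the $r$-th powers of all variables, and multiply by $(r!)^m$. We obtain an identity of integers
$$\int_{a,a',b,b'}\prod_eq_e^r=\int_{\alpha,b,b'}\prod_i(L_0b)_i^r\prod_i(L_1b')_i^r\ .$$
By lemma \ref{top} (i), the right-hand side is $-c_2(G)_p$ modulo $p$.

On the left, first take the coefficient in the matrices of the internal vertices. The result is $\cA_{\Gamma\backslash v}$ at $x_4=o_2$, because $o_2$ pairs to $1$ with every line $(X|1)$. It is a form of degree $3r$ in
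$$A_1=a_{x_2}b_{x_2}\ ,\quad A_2=a_{x_1}b_{x_1}\ ,\quad A_3=(a_{x_1}-a_{x_2})(b_{x_1}-b_{x_2})-a'_{x_2}b'_{x_1}\ .$$
Every monomial of this degree other than $(A_1A_2A_3)^r$ lies in the Frobenius ideal of the six remaining variables, and $(A_1A_2A_3)^r$ has top coefficient $1$.
\end{proof}

\section{Transfer operators}\label{transfer}

\subsection{Pieces and their symbols}
A \emph{piece} is a connected graph without self-loops with five external vertices $x_1,x_2,x_3,y,y'$ of degrees $2,2,2,1,1$, in which the neighbours of $y$ and $y'$ are internal.

For a line $x$ and $Z\in K^4$, let $\delta_x(Z)$ be the $r$-th power of the product of the two entries of $xZ$, taken modulo the Frobenius ideal of $Z$. By lemma \ref{top} (i) it lies in $R_r$ as a function of $x$, and
\begin{equation}\label{edge}
(xy)^r=\int_Z\delta_x(Z)\delta_y(Z)\ .
\end{equation}
Write $Z=(Z_2,Z_3)$ with $Z_2,Z_3\in K^2$, and set $Z_1=-Z_2-Z_3$. The line $o_a$ is given by $Z_a=0$. Let $[\ ,\ ]$ be the determinant on $K^2$, and put
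$$M_{ab}(Z,Z')=[Z_a,Z'_b]\qquad(1\le a,b\le3)\ .$$
This is a point of the four-dimensional space of $3\times3$ matrices whose rows and columns sum to zero. Let $V$ be the space of forms of degree $2r$ on this space, modulo the Frobenius ideal.

\begin{definition}
An element $f\in V$ is a \emph{symbol} of the piece $\gamma$ if, for all $y,y'$,
\begin{equation}\label{symbol}
\cA_\gamma(o_1,o_2,o_3,y,y')=\int_{Z,Z'}f\big(M(Z,Z')\big)\,\delta_y(Z)\,\delta_{y'}(Z')\ .
\end{equation}
\end{definition}

A permutation of $Z_1,Z_2,Z_3$ is an element of $SL_4$ which permutes the $o_a$. So relabelling $x_1,x_2,x_3$ acts on symbols by permuting the rows and columns of $M$ simultaneously.

All our graphs start from one piece $\gamma_0$. It has four internal vertices $u_0,u_1,u_2,w$, and its twelve edges are
$$u_0u_1,\ u_0u_2,\ u_0x_3,\ u_0w,\ u_1x_1,\ u_1x_2,\ u_1x_3,\ u_2x_1,\ u_2x_2,\ u_2w,\ wy,\ wy'\ .$$

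\begin{lemma}\label{initial}
The piece $\gamma_0$ has the symbol
$$\Theta=(M_{11}-M_{22})^r\,\Lambda(M_{11},M_{22},M_{33})\ .$$
\end{lemma}

\begin{proof}
Form the $A_a$ with $x_4=w$. The vertices $u_1,u_2$ each contribute a factor $\Lambda$. Because of the edges $u_0x_3$ and $u_0w$, lemma \ref{invariance} and \eqref{degenerate} allow us to replace these factors by the $r$-th powers of
$$(u_0x_1)(x_2x_3)-(u_0x_2)(x_1x_3)\quad\hbox{ and }\quad(u_0x_1)(x_2w)-(u_0x_2)(x_1w)\ .$$
By lemmas \ref{top} (i) and \ref{invariance}, the product of these powers may in turn be replaced by $(A_1-A_2)^r(u_0x_1)^r(u_0x_2)^r$. Applying $\oint_{u_0}$ leaves $F=(A_1-A_2)^r\Lambda$.

It remains to show that, for any form $F$ of degree $2r$,
$$\oint_wF(A)\,(wy)^r(wy')^r=\int_{Z,Z'}F(B)\,\delta_y(Z)\,\delta_{y'}(Z')\ ,$$
where $B_a=(x_bx_c)[x_aZ,x_aZ']$ for $\{a,b,c\}=\{1,2,3\}$. Indeed $B_a=M_{aa}$ at $(o_1,o_2,o_3)$. Both sides are invariant, so we take $y=o_3$, $y'=o_2$ and leave the $x_a$ arbitrary. For $w=(X|1)$ and $x_a=(P|Q)$ we have $(wy)(wy')=\det X$ and
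$$(x_aw)=\det P-\tr(\mathrm{adj}(P)QX)+\det Q\det X\ .$$
On the left-hand side we may drop the last term, and then the first for reasons of degree. On the right-hand side $Z=(u,0)$ and $Z'=(0,u')$, so that $[x_aZ,x_aZ']=\tr(\mathrm{adj}(P)QX)$ for the rank one matrix $X=u'\,[u,\cdot\,]$. The two sides now agree by lemma \ref{top} (iii).
\end{proof}

\subsection{Closing a piece}
Given a piece $\gamma$, identify $y$ and $y'$ to a vertex $x_4$. Add the edges $x_1x_2$ and $x_3x_4$, and a new vertex $v$ joined to $x_1,\ldots,x_4$. This gives a four-regular graph $\Gamma$. We set $G(\gamma)=\Gamma\backslash x_4$, which is connected.

Let $U=\{\xi\in K^3:\xi_1+\xi_2+\xi_3=0\}$, with the three points
$$\pi_1=(0,1,-1)\ ,\quad\pi_2=(1,0,-1)\ ,\quad\pi_3=(-1,1,0)\ .$$
A matrix $M$ is determined by its first and third columns $M_{\bullet1},M_{\bullet3}\in U$. For $f\in V$ and $\xi,\eta\in U$, define
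\begin{equation}\label{rho}
\rho f(\xi,\eta)=\int_{\sigma,\tau}f\big(M_{\bullet1}=\sigma\xi+\tau\eta,\ M_{\bullet3}=\tau\xi\big)\ .
\end{equation}

\begin{proposition}\label{closing}
If $\gamma$ has the symbol $f$, then $c_2(G(\gamma))_p=-\rho f(\pi_3,-\pi_1)$.
\end{proposition}

\begin{proof}
Use $M_{11},M_{22},M_{33},M_{23}$ as coordinates, and let $F(M_{11},M_{22},M_{33})$ be the coefficient of $M_{23}^r$ in $f$. Set $y=y'=(Y|1)$ in \eqref{symbol}, with $Y=\diag(z,\bar z)$. Then $Z=(u,-Yu)$ and $Z'=(u',-Yu')$. With $\sigma=u_1u'_2$ and $\tau=u_2u'_1$, we have
$$M_{aa}=A_a\,(\sigma-\tau)\ ,\qquad M_{23}=z\tau-\bar z\sigma\ ,$$
and $\int_{u,u'}$ becomes $\int_{\sigma,\tau}$. The change of variables to $(\sigma-\tau,M_{23})$ has determinant $\pm(z-\bar z)$. Hence $\cA_\gamma(x_1,x_2,x_3,x_4,x_4)=\Lambda(A)F(A)$. The two added edges contribute $A_3^r$, so proposition \ref{c2} and \eqref{degenerate} give
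$$c_2(G(\gamma))_p=-\int_AA_3^r\Lambda F=-\int_MM_{33}^r(M_{11}-M_{22})^rf\ .$$
The last integral is the top coefficient of $f$ on the plane $M_{33}=M_{11}-M_{22}=0$, in the coordinates $M_{11},M_{23}$. Taking $\xi=\pi_3$ and $\eta=-\pi_1$ in \eqref{rho} parametrizes this plane, with $M_{11}=-\sigma$ and $M_{23}=\tau$.
\end{proof}

A piece can also be used to multiply the initial symbol by a scalar. The mechanism is akin to the double triangle reduction of \cite{BY,K3}.

\begin{lemma}\label{scalar}
From a piece $\gamma$ and an index $c$ one can construct a piece $\gamma'$, independent of $p$, with the following property. If $\gamma$ has the symbol $f$, then $\gamma'$ has the symbol $\kappa\,\Theta$, where $\kappa=\rho f(\pi_c,0)$.
\end{lemma}

\begin{proof}
The number $\kappa$ is the top coefficient of $f$ on the plane where row $c$ vanishes. After relabelling we may assume $c=1$. Set $y=o_1$ in \eqref{symbol}. Then $Z=(u,-u)$ and $M_{\bullet b}=[u,Z'_b]\,\pi_1$, so the integral over $Z$ is $\kappa\,[Z'_2,Z'_3]^r$. For $y'=(Y|1)$ with $Y=\diag(z,\bar z)$, the integral over $Z'$ is then $\kappa(z-\bar z)^r$. By invariance and lemma \ref{box},
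$$\cA_\gamma(x,x_2,x_3,x,y')=\kappa\,(xx_2)^r(xx_3)^r\,\Lambda(x,x_2,x_3,y')\ .$$
Identify $x_1$ and $y$ to an internal vertex $x$, and join it to a new external vertex $y$. By lemma \ref{invariance} and \eqref{degenerate} we may replace the factor $\Lambda$ above by $(xy')^r(x_2x_3)^r$. The new graph therefore has amplitude
$$\kappa\,(x_2x_3)^r\,\Lambda(x_2,x_3,y,y')\ .$$
This is $\kappa$ times the amplitude of one internal vertex together with an edge between two of its neighbours. Substitute the new graph for the vertex $u_1$ and the edge $u_0x_3$ of $\gamma_0$ to obtain $\gamma'$.
\end{proof}

\subsection{Adding a vertex}
Let $\gamma$ be a piece. Declare $x_1$ internal and rename it $x$. Rename $y$ as $x_1$, and join $x$ both to this vertex and to a new vertex $y$. The result is a piece $T_1\gamma$, with amplitude
\begin{equation}\label{step}
\cA_{T_1\gamma}(x_1,x_2,x_3,y,y')=\oint_x\cA_\gamma(x,x_2,x_3,x_1,y')\,(xx_1)^r(xy)^r\ .
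\end{equation}
We define $T_2\gamma$ and $T_3\gamma$ in the same way.

\begin{proposition}\label{Tformula}
There is a linear operator $T_1$ on $V$, defined over $\FF_p$, which commutes with the transposition of the indices $2,3$, and such that $T_1f$ is a symbol of $T_1\gamma$ whenever $f$ is a symbol of $\gamma$. Write $f$ in the coordinates $(M_{12},M_{13},M_{22},M_{33})$, and put $D=(M_{12},M_{13})^T$ and $E=(M_{22},M_{23})^T$. Then
\begin{equation}\label{T}
T_1f=\int_{Y,u}f\big(-(Yu)_1,-(Yu)_2,(1+\tr Y)u_1,-u_2\big)\det(Y)^r\prod_{i=1}^2(YE-D)_i^r\ ,
\end{equation}
where $Y$ is a $2\times2$ matrix and $u\in K^2$.
\end{proposition}

\begin{proof}
For $x=(P|Q)$ let $g=g_x=\diag(P,Q)$, which we may assume invertible. Then $o_1g=x$, $o_2g=Po_2$ and $o_3g=Qo_3$. Multiplying all five lines by $g$ multiplies $\cA_\gamma$ by $\det(g)^{4r}$, so
$$\cA_\gamma(x,o_2,o_3,yg,y'g)=\det(g)^{2r}\cA_\gamma(o_1,o_2,o_3,y,y')\ .$$
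Substituting $gZ,gZ'$ for $Z,Z'$ in \eqref{symbol} produces the same factor $\det(g)^{2r}$. Therefore
$$\cA_\gamma(x,o_2,o_3,y,y')=\int_{Z,Z'}f\big(M(g_xZ,g_xZ')\big)\,\delta_y(Z)\,\delta_{y'}(Z')\ .$$
By \eqref{step} and \eqref{edge}, we get $\cA_{T_1\gamma}(o_1,o_2,o_3,y,y')=\int_{Z,Z'}\cK_f\,\delta_y(Z)\delta_{y'}(Z')$, where
$$\cK_f(Z,Z')=\oint_x\int_Wf\big(M(g_xW,g_xZ')\big)\,\delta_{o_1}(W)\,(xo_1)^r\,\delta_x(Z)\ ,$$
modulo the Frobenius ideal of $Z$. The entries of $M(g_xW,g_xZ')$ lie in $R_1$ as functions of $x$. So $\cK_f$ is defined for every $f\in V$, and its definition is symmetric in the indices $2,3$.

We claim that $\cK_f=(T_1f)(M(Z,Z'))$, with $T_1f$ given by \eqref{T}. For generic $Z'$ the map $Z\mapsto M(Z,Z')$ is a linear isomorphism. The claim therefore characterizes $T_1f$, and implies the whole proposition.

By lemma \ref{invariance} we may compute $\oint_x$ as $\int_Y$, where $x=(1+Y|1)$. Then $(xo_1)=\det Y$ and $\delta_x(Z)=\prod_i(YZ_2-Z_1)_i^r$. The factor $\delta_{o_1}$ sets $W=(u,-u)$, so the three components of $g_xW$ are $-Yu$, $(1+Y)u$ and $-u$. Modulo $\det Y$, the four arguments of $f$ are
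$$-[Yu,Z'_2]\ ,\quad-[Yu,Z'_3]\ ,\quad(1+\tr Y)[u,Z'_2]\ ,\quad-[u,Z'_3]\ .$$
Take $Z'$ generic, and let $h$ be the invertible matrix with $hu=([u,Z'_2],[u,Z'_3])^T$. Change variables to $hu$ and $hYh^{-1}$. This produces a factor $\det(h)^r$, which by lemma \ref{top} (i) turns $\delta_x(Z)$ into $\prod_i(hYZ_2-hZ_1)_i^r$. Since $hZ_1=D$ and $hZ_2=E$, we obtain \eqref{T}.
\end{proof}

Relabelling gives operators $T_2,T_3$ on $V$ with the corresponding properties.

\subsection{The image and the kernel}
For $a\neq b$, rows $a$ and $b$ of $M$ supply coordinates, and $V$ is graded by the degree in row $a$. Let $I_a$ be the part of degree $\geq r$, and $N_a$ the part of degree $>r$. These subspaces do not depend on $b$, as they are defined by the order of vanishing along the plane where row $a$ is zero. Since the total degree is $2r$,
\begin{equation}\label{split}
V=I_a\oplus N_b\qquad(a\ne b)\ .
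\end{equation}
Let $\Pi_{ab}$ be the projector onto $I_a$ along $N_b$.

\begin{theorem}\label{rank}
For every prime $p$, the operator $T_a$ has image $I_a$ and kernel $N_a$.
\end{theorem}

\begin{proof}
Take $a=1$. Multi-indices will have two entries, each between $0$ and $r$. We use two bases of $V$:
$$f_{k,e}=M_{12}^{k_1}M_{13}^{k_2}M_{22}^{r-e_1}M_{33}^{r-e_2}\ \ (|k|=|e|)\ ,\qquad f'_{l,m}=D_1^{r-l_1}D_2^{r-l_2}E^m\ \ (|l|=|m|)\ .$$
The $f_{k,e}$ with $|e|>r$ span $N_1$, and the $f'_{l,m}$ with $|l|\le r$ span $I_1$.

Apply lemma \ref{top} (iii) to \eqref{T}, setting $Y=vw^T$. Take the coefficient in $u$, and expand the last product by \eqref{geom}. Up to a sign depending only on $e$,
\begin{equation}\label{expand}
T_1f_{k,e}=\binom{|e|}{e_1}\sum_lD_1^{r-l_1}D_2^{r-l_2}\int_{v,w}v^{k+l}w^e\,(1+v\cdot w)^{r-e_1}(w\cdot E)^{|l|}\ .
\end{equation}
The binomial coefficient vanishes if $|e|\geq p$, so $T_1$ kills $N_1$. The factor $(w\cdot E)^{|l|}$ lies in the Frobenius ideal of $w$ if $|l|\geq p$, so the image lies in $I_1$. We must show that the induced map $V/N_1\to I_1$ is bijective.

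Assume now that $|e|,|l|\le r$. By \eqref{expand}, $f'_{l,m}$ can occur in $T_1f_{k,e}$ only if $k+l=e+m$. In that case its coefficient is
\begin{equation}\label{entry}
\pm\binom{|e|}{e_1}\binom{|l|}{m_1}\frac{(r-e_1)!}{s_0!\,s_1!\,s_2!}\ ,\qquad s_0=e_2+|l|-r\ ,\quad s_i=r-k_i-l_i\ \ (i=1,2)\ ,
\end{equation}
understood as zero if some $s_i$ is negative. The sign and the two binomial coefficients are non-zero scalings of columns and rows, and can be ignored.

Use columns $2$ and $3$ of $M$ as coordinates. The degree of $f_{k,e}$ in column $2$ is $r-(e_1-k_1)$, and that of $f'_{l,m}$ is $r-(l_1-m_1)$. So $T_1$ preserves this degree, which we write as $r-J$. The transposition of $2,3$ commutes with $T_1$, preserves $I_1$ and $N_1$, and changes the sign of $J$. It is therefore enough to treat a fixed $J$ with $0\le J\le r$.

The sources are then indexed by the pairs $(n,e_1)$, where $n=r-e_2$ and $J\le e_1\le n\le r$. The targets are indexed by the pairs $(n',l_1)$, where $n'=|l|$ and $J\le l_1\le n'\le r$. Since $s_0=n'-n$, the matrix is block triangular with square diagonal blocks. In the block $n'=n$ we have $s_0=0$ and $s_2=l_1-J$, and the last factor of \eqref{entry} is
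$$\binom{r-e_1}{l_1-J}\qquad(J\le e_1,l_1\le n)\ .$$
The upper index runs over $n-J+1$ consecutive non-negative integers, and the lower index over $0,\ldots,n-J$. By Pascal's rule such a matrix has determinant $\pm1$.
\end{proof}

\begin{corollary}\label{projector}
For every finite set $S$ of primes there is an integer $n_S\geq1$ such that, for all $p\in S$ and $a\neq b$,
$$(T_aT_b)^{n_S}=\Pi_{ab}\ .$$
\end{corollary}

\begin{proof}
By theorem \ref{rank} and \eqref{split}, $T_b$ maps $I_a$ isomorphically onto $I_b$, and $T_a$ maps $I_b$ isomorphically onto $I_a$. So $T_aT_b$ is zero on $N_b$, and acts on $I_a$ by an invertible matrix over $\FF_p$. Let $n_S$ be a common multiple of the orders of these finitely many matrices.
\end{proof}

Thus adding $2n_S$ vertices to a piece applies $\Pi_{ab}$ to its symbol, at all $p\in S$ at once.

\section{Graphs with prescribed prefix}\label{families}

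\subsection{Reduction to binary forms}
Consider forms of degree $2j$ on $U$. By analogy with the previous section, let $I_a$ and $N_a$ denote the multiples of $\xi_a^j$ and of $\xi_a^{j+1}$, and let $\Pi_{ab}$ be the projector onto $I_a$ along $N_b$. For $\{a,b,c\}=\{1,2,3\}$, let $\lambda_c(g)$ be the coefficient of $(\xi_a\xi_b)^j$ when $g$ is written in the variables $\xi_a,\xi_b$. With $\varepsilon=(-1)^j$, we have
\begin{equation}\label{lambda}
\lambda_c(N_a)=0\ ,\qquad\hbox{and}\qquad\lambda_c=\varepsilon\lambda_b\ \hbox{ on } I_a\ .
\end{equation}
The second identity holds because $\xi_c=-\xi_b$ when $\xi_a=0$.

Let $s=\xi_3\eta_1-\xi_1\eta_3$. For any $a\ne b$ it equals $\pm(\xi_a\eta_b-\xi_b\eta_a)$. In \eqref{rho}, row $a$ of $M$ is linear in $(\xi_a,\eta_a)$. Hence, for forms $f_j$ of degree $2j$,
\begin{equation}\label{commute}
\rho f=\sum_{j=0}^rf_j(\xi)\,s^{r-j}\quad\hbox{ implies }\quad\rho(\Pi_{ab}f)=\sum_{j=0}^r(\Pi_{ab}f_j)(\xi)\,s^{r-j}\ .
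\end{equation}
At $(\xi,\eta)=(\pi_3,-\pi_1)$ we have $s=1$. For such an $f$, the quantities in proposition \ref{closing} and lemma \ref{scalar} are therefore
\begin{equation}\label{values}
c_2(G(\gamma))_p=-\sum_jf_j(\pi_3)\ ,\qquad\kappa=f_r(\pi_c)\ .
\end{equation}

\begin{lemma}\label{theta}
We have $\rho\Theta=\sum_{j=1}^r\Theta_j(\xi)s^{r-j}$, where $\Theta_j\in I_3$ is symmetric in $\xi_1,\xi_2$. If $p=2$, then $\Theta_1=\xi_3^2$ and $\lambda_1(\Theta_1)=\lambda_3(\Theta_1)=0$. If $p$ is odd, then
\begin{equation}\label{generating}
\sum_j\lambda_1(\Theta_j)\,u^{r-j}=1\ ,\qquad\sum_j\lambda_3(\Theta_j)\,u^{r-j}=(1+u)^{r/2}\ .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{rho} we have $M_{11}-M_{22}=-\sigma\xi_3+\tau(\xi_2-\eta_3)$. By lemma \ref{top} (ii), $\rho\Theta$ is the value of $\Lambda(M_{11},M_{22},M_{33})$ at $\sigma=\xi_2-\eta_3$, $\tau=\xi_3$. There $M_{11}=M_{22}=\xi_1\xi_2+s$ and $M_{33}=\xi_3^2$. So $\rho\Theta=\xi_3^2$ if $p=2$, and otherwise \eqref{kallen} gives
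$$\rho\Theta=\xi_3^r\big((\xi_1-\xi_2)^2-4s\big)^{r/2}\ .$$
Only \eqref{generating} remains to be checked. The generating function for $\lambda_c$ is obtained by substituting $s=u\,\xi_a\xi_b$ and applying $\int_{\xi_a,\xi_b}$. By lemma \ref{top} (ii), the factor $\xi_3^r$ evaluates the other factor at $\pm\pi_3$. This gives $4^{r/2}=1$ for $c=1$, and $(4+4u)^{r/2}=(1+u)^{r/2}$ for $c=3$.
\end{proof}

\subsection{A Jordan block}
Read the subscripts of $I,N,\Pi,\lambda,\xi$ modulo $3$. Put
$$W_0=1\ ,\qquad W_{n+1}=\Pi_{n+1,n+2}\,W_n\ ,$$
so that $W_n$ applies $\Pi_{12},\Pi_{23},\Pi_{31},\Pi_{12},\ldots$ in turn.

\begin{lemma}\label{jordan}
Let $g\in I_3$ have degree $2j\geq2$, and put $y_m=(W_{3m+1}g)(\pi_3)$. For all $t\geq0$,
$$y_{4t}=y_0+t\,(1+\varepsilon)\big(\lambda_3(g)-\lambda_1(g)\big)\ ,\qquad y_{4t+1}=\lambda_1(g)-y_{4t}\ .$$
\end{lemma}

\begin{proof}
Let $g_n=W_ng$ and $\mu_n=\lambda_{n+1}(g_n)$. By construction,
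\begin{equation}\label{differences}
g_n\in I_n\ ,\qquad g_{n+1}-g_n\in N_{n+2}\ ,\qquad g_{n+2}-g_{n+1}\in N_n\ .
\end{equation}
By \eqref{lambda}, $\lambda_{n+1}(g_{n+2})=\mu_n$, and so $\mu_{n+2}=\lambda_n(g_{n+2})=\varepsilon\mu_n$. Similarly $\mu_0=\lambda_1(g)$ and $\mu_1=\varepsilon\lambda_3(g_1)=\varepsilon\lambda_3(g)$. The sequence $\mu_{3m}$ therefore has period four, with the values
$$\lambda_1(g)\ ,\quad\lambda_3(g)\ ,\quad\varepsilon\lambda_1(g)\ ,\quad\varepsilon\lambda_3(g)\ .$$

By \eqref{differences}, the form $g_n-g_{n+1}+g_{n+2}$ is congruent to $g_n$ modulo $N_n$, and to $g_{n+2}$ modulo $N_{n+2}$. It thus lies in $I_n\cap I_{n+2}$, which is spanned by $(\xi_n\xi_{n+2})^j$. Applying $\lambda_{n+1}$ gives
$$g_n-g_{n+1}+g_{n+2}=\mu_n\,(\xi_n\xi_{n+2})^j\ .$$
Take $n=3m+2$ and evaluate at $\pi_3$. The first term gives $y_m$, since $g_{3m+2}-g_{3m+1}\in N_3$. The second gives zero, since $g_{3m+3}\in I_3$ and $j\geq1$. Hence
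$$y_m+y_{m+1}=\varepsilon\mu_{3m+2}=\mu_{3m}\ ,$$
and both formulae follow.
\end{proof}

\begin{proposition}\label{Ym}
Let $Y_m=\sum_j(W_{3m+1}\Theta_j)(\pi_3)$. If $p=2$, then $Y_{4t}=Y_{4t+1}=1$. If $p$ is odd, then
$$Y_{4t}=-t\,\big(2-(2/p)\big)\ ,\qquad Y_{4t+1}=1+t\,\big(2-(2/p)\big)\ .$$
\end{proposition}

\begin{proof}
If $p=2$, then $\Pi_{12}\Theta_1=\xi_1^2$, so $Y_0=1$. The claim follows from lemmas \ref{theta} and \ref{jordan}.

Let $p$ be odd. For any form $g$ we have $\Pi_{12}g+\Pi_{21}g=g+\lambda_3(g)(\xi_1\xi_2)^j$. The form $\Theta_j$ vanishes at $\pi_3$ and is symmetric in $\xi_1,\xi_2$, so
\begin{equation}\label{half}
2\,(\Pi_{12}\Theta_j)(\pi_3)=(-1)^j\lambda_3(\Theta_j)\ .
\end{equation}
Summing over $j$, and setting $u=-1$ in \eqref{generating}, gives $Y_0=0$. Setting $u=\pm1$ gives $\sum_j\lambda_1(\Theta_j)=1$ and
$$\sum_j\big(1+(-1)^j\big)\big(\lambda_3(\Theta_j)-\lambda_1(\Theta_j)\big)=2^{r/2}-2=(2/p)-2\ .$$
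Now apply lemma \ref{jordan} to each $\Theta_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{linear}]
By lemma \ref{initial} and corollary \ref{projector}, there is a piece $\gamma$ with $4+2n_S(12t+1)$ internal vertices which has the symbol $W_{12t+1}\Theta$ at every $p\in S$. Let $G_t=G(\gamma)$. The four-regular graph $\Gamma$ has $9+2n_S(12t+1)$ vertices, which gives the stated number of loops. By \eqref{commute} and \eqref{values}, $c_2(G_t)_p=-Y_{4t}$. This is non-zero at $p=2$, so $G_t$ is primitive by fact (2) of \S2.3.
\end{proof}

\subsection{The primes $2$ and $3$}
Fix $S$. Call $\kappa\in\prod_{p\in S}\FF_p$ \emph{realizable} if a single piece has the symbol $\kappa_p\Theta$ at every $p\in S$. By lemma \ref{initial}, $1$ is realizable.

\begin{lemma}\label{small}
Let $\kappa'_2=1$ and $\kappa''_2=0$, and for odd $p$ let $\kappa'_p=1/2$ and $\kappa''_p=1$. If $\kappa$ is realizable, then so are $\kappa'\kappa$ and $\kappa''\kappa$.
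\end{lemma}

\begin{proof}
Let $W$ be any product of the projectors. By corollary \ref{projector}, lemma \ref{scalar} and \eqref{values}, the product of $\kappa$ with $(W\Theta_r)(\pi_c)$ is realizable.

First take $W=\Pi_{12}$ and $c=3$. The value is $1$ for $p=2$, and $1/2$ for odd $p$ by \eqref{half} and \eqref{generating}. Next take $W=\Pi_{23}$ and $c=1$. Since $\Theta_r\in I_3$, we have $\Pi_{23}\Theta_r=\lambda_1(\Theta_r)(\xi_2\xi_3)^r$. Its value at $\pi_1$ is $\lambda_1(\Theta_r)$, which is $\kappa''_p$ by lemma \ref{theta}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We may assume that $S$ contains $2$ and $3$. Enlarge $S$ by one further prime $\ell$, and choose any non-zero $a_\ell\in\FF_\ell$.

Let $\kappa\in\{1,\kappa',\kappa'',\kappa'\kappa''\}$, $i\in\{0,1\}$ and $t\geq0$. By lemma \ref{small} and corollary \ref{projector}, some piece $\gamma$ has the symbol $\kappa_pW_{3(4t+i)+1}\Theta$ at every $p\in S$. The graph $G=G(\gamma)$ satisfies
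$$c_2(G)_p=-\kappa_p\,Y_{4t+i}\qquad(p\in S)\ .$$
We choose the parameters by means of proposition \ref{Ym}.

At $p=2$ the value is $\kappa_2$. We include the factor $\kappa''$ exactly when $a_2=0$.

At $p=3$ we have $2-(2/3)=0$, so the value is $-i\kappa_3$ for every $t$. We take $i=0$ if $a_3=0$, and $i=1$ otherwise. Since $\kappa'_3=-1$, we include the factor $\kappa'$ exactly when $a_3=1$.

At $p\geq5$, both $\kappa_p$ and $2-(2/p)$ are non-zero. The value is then a non-constant affine function of $t$ modulo $p$. By the Chinese remainder theorem, infinitely many $t$ give the value $a_p$ at all these primes.

The resulting graphs are in $\phi^4$ theory, and their size tends to infinity with $t$. They are primitive by fact (2) of \S2.3, because $c_2(G)_\ell\neq0$.
\end{proof}

Finally, the phenomenon is not caused by reducible graphs. Recall from \cite{BSmod} that the completion $\Gamma$ of a primitive graph is a \emph{prime ancestor} if it admits neither a three-vertex split nor a double triangle reduction.

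\begin{corollary}\label{ancestors}
In theorem \ref{main} one may require the completion of $G$ to be a prime ancestor.
\end{corollary}

\begin{proof}
Panzer and Yeats \cite{PY} proved that $c_2(\Gamma\backslash v)_p$ is independent of $v$ for every prime $p$. Given this, double triangle reduction preserves the $c_2$-invariant at primes, and a three-vertex split forces it to vanish (\cite{BSmod}, \S3.1). Our graphs have $c_2(G)_\ell\ne0$, so they reduce to prime ancestors with the same values. Different choices of $a_\ell$ give different ancestors, and $\ell$ can be arbitrarily large.
\end{proof}

\end{document}
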